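\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Lattice Points and Rotations]{A short proof of a lattice point estimate for rotated convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice points, convex domains, random rotations, Van der Corput's method.}

\begin{abstract}
For a compact convex domain $\B\subset\R^d$ ($d\geqslant2$) with smooth boundary, we give a short proof that almost every rotation of $\B$ has lattice point remainder $O(t^{d-2+2/(d+1)-\zeta})$ for all $\zeta<1/(111(d+1))$. This contains a theorem of J.~Guo, with a larger saving and without the finite type hypothesis. The tools are a Gaussian integral and Van der Corput's fifth derivative test in one variable.
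\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $\B\subset\R^d$ ($d\geqslant2$) is a compact convex domain with $C^\infty$ boundary, and $0$ is an interior point of $\B$. We are concerned with the size of
\[
P_{\B}(t)=\#(t\B\cap\Z^d)-|\B|t^d,\qquad t\geqslant1.
\]

When the Gaussian curvature of $\partial\B$ never vanishes, Hlawka \cite{Hl} showed that $P_\B(t)=O(t^{d-2+2/(d+1)})$. Exponential sums give smaller exponents: see Kr\"atzel and Nowak \cite{KN}, M\"uller \cite{Mu} and Guo \cite{G1} for $d\geqslant 3$, and Huxley \cite{Hu} for $d=2$.

Hlawka's bound can fail when there are points of zero curvature, and one then considers the rotated domains $\B_\theta=\theta\B$, $\theta\in SO(d)$. Randol \cite{Ra}, Colin de Verdi\`ere \cite{CdV}, and Iosevich, Sawyer and Seeger \cite{ISS} recovered the exponent $d-2+2/(d+1)$ for almost every $\theta$, under various hypotheses. Guo \cite[Theorem 1.1]{G} went below it: if $d\geqslant3$ and $\partial\B$ is of finite type, then
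\begin{equation}\label{guo}
P_{\B_\theta}(t)=O_\theta(t^{d-2+2/(d+1)-\zeta_d})\quad\text{for a.e. }\theta,
\end{equation}
where $\zeta_3=3/11794$, $\zeta_4=24/98935$, and $\zeta_d\sim1/(2d^3)$ as $d\to\infty$. He deduced this from a maximal inequality in $L^1(SO(d))$, in which the saving is a slightly larger number $\zeta_d+\sigma(d,\omega)$ depending on the type $\omega\geqslant3$ \cite[Theorem 1.2]{G}. The same paper has planar versions and, for arbitrary smooth $\partial\B$, a bound in the mean for each fixed $t$. The recent survey \cite{Sch} records no later improvement.

We give one short argument for all of these results. Put
\[
\gamma_d=\frac1{111(d+1)}.
\]

\begin{theorem}\label{ae}
Let $d\geqslant2$, and let $\B\subset\R^d$ be a compact convex domain with smooth boundary and with $0$ as an interior point. For almost every $\theta\in SO(d)$ and every $\zeta<\gamma_d$,
\[
P_{\B_\theta}(t)=O_{\theta,\zeta}(t^{d-2+2/(d+1)-\zeta}).
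\]
\end{theorem}

This follows at once from a maximal inequality.

\begin{theorem}\label{max}
Under the same hypotheses, for $T\geqslant1$,
\begin{equation}\label{dyadic}
\int_{SO(d)}\sup_{T\leqslant t\leqslant2T}|P_{\B_\theta}(t)|\,d\theta\lesssim T^{d-2+2/(d+1)-\gamma_d}.
\end{equation}
Consequently, for every $b>1$,
\begin{equation}\label{global}
\sup_{t\geqslant2}\frac{|P_{\B_\theta}(t)|}{t^{d-2+2/(d+1)-\gamma_d}\log^bt}\in L^1(SO(d)).
\end{equation}
\end{theorem}

We have $\gamma_d>\zeta_d+\sigma(d,\omega)$ for all $d\geqslant2$ and $\omega\geqslant3$ (Appendix \ref{comparison}). Hence Theorem \ref{max} implies \eqref{guo}, and indeed each of Theorems 1.1--1.5 of \cite{G}.

As in \cite{G}, we apply Poisson summation and separate the places where the curvature is above a threshold $\delta$ from those where it is below. Both parts are then treated differently.

Above the threshold, \cite{G} constructs integer frames with nonvanishing $d\times d$ determinants, passes to sublattices on a Vitali family of cones, and proves a $d$-dimensional $A^qB$ estimate with explicit dependence on the curvature. We use only one nonvanishing fifth derivative of the support function, in a direction taken from a fixed finite set, and we sum along lines.

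Below the threshold, \cite{G} relies on the Fourier decay theorems of Svensson \cite{Sv}, Varchenko \cite{Va}, or Brandolini et al.\ \cite{BCIPT}, according to the case. We cut the boundary into caps that are essentially paraboloids and add up the $L^1(S^{d-1})$ norms of their Fourier transforms. This gains a factor $\delta^{1/2}$ with no type condition. The same formula for a cap also gives the stationary phase asymptotics.

\begin{remark}
The smoothing and the dyadic maximal inequality follow \cite{ISS} and \cite{G}. The bounds of Lemma \ref{geom} appear in \cite[\S\S2--3]{G}; we include a proof. Kr\"atzel and Nowak \cite{KN} used one-dimensional exponential sums to improve Hlawka's bound for positive curvature, and M\"uller \cite[Lemma 3]{Mu} used homogeneity to obtain nondegenerate higher derivatives. The principle that small curvature gives a gain in $L^1$ appears in Tao's work \cite{Tao} on Fourier integral operators. The only estimate that we quote is the classical Lemma \ref{vdc}.
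\end{remark}

{\it Notations:} We write $n=d-1$, $e(z)=\exp(-2\pi iz)$, $\widehat f(\xi)=\int f(y)e(\langle y,\xi\rangle)\,dy$ and $\Z^d_*=\Z^d\setminus\{0\}$. The measure $d\theta$ is the Haar probability measure. The tensor of $j$th derivatives of $f$ is $\nabla^jf$, its Euclidean norm is $|\nabla^jf|$, and $\partial_v=\langle v,\nabla\rangle$. Implicit constants may depend on $\B$, on fixed cut-off functions, and on the order of differentiation or decay in question.

{\it Structure of the paper:} In \S\ref{geometry} and \S\ref{fifth} we bound derivatives of the support function from above and below. In \S\ref{fourier} we approximate $\widehat\chi_\B$, and in \S\ref{proof} we prove Theorem \ref{max}. The appendices contain the statement of Van der Corput's test and the comparison of exponents.

\section{Curvature and the Support Function}\label{geometry}

Let $\nu:\partial\B\to S^{d-1}$ be the exterior unit normal, $K=\det d\nu\geqslant0$ the Gaussian curvature, and $H(\xi)=\max_{y\in\B}\langle\xi,y\rangle$ the support function.

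For $\xi\neq0$ the boundary points with normal $\xi/|\xi|$ form a nonempty convex set. If it has more than one point, then $K=0$ on it, because $\nu$ is constant along its segments. So $K$ takes a single value on this set, which we call $K_\xi$. By compactness $K_\xi$ is continuous in $\xi$. When $K_\xi>0$ the set is a single point $x(\xi)$.

\begin{lemma}\label{geom}
On the open set $\{\xi\neq0:K_\xi>0\}$ the functions $H$ and $K_\xi$ are smooth, $\nabla H(\xi)=x(\xi)$, and
\begin{equation}\label{upper}
|\nabla K_\xi|\lesssim|\xi|^{-1}K_\xi^{-1},\qquad
|\nabla^jH(\xi)|\lesssim|\xi|^{1-j}K_\xi^{3-2j}\quad(j\geqslant2).
\end{equation}
Moreover there is $c_1=c_1(\B)>0$ such that, if $K_\xi\geqslant\delta>0$ and $|\eta-\xi|\leqslant c_1\delta^2|\xi|$, then
\begin{equation}\label{stable}
K_\eta\geqslant\delta/2\quad\text{and}\quad|x(\eta)-x(\xi)|\lesssim\delta^{-1}|\eta-\xi|/|\xi|.
\end{equation}
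\end{lemma}

\begin{proof}
The map $x(\xi)$ is smooth by the inverse function theorem. Since $H(\xi)=\langle\xi,x(\xi)\rangle$ and $\partial_ix\perp\xi$, we have $\nabla H=x$. Differentiating $\nu(x(\xi))=\xi/|\xi|$ gives
\begin{equation}\label{weingarten}
d\nu(\partial_ix)=|\xi|^{-1}(e_i-\nu_i\nu),
\end{equation}
where $e_1,\dots,e_d$ is the standard basis. By Cramer's rule, $\partial_ix=|\xi|^{-1}K_\xi^{-1}X_i(x(\xi))$ for a tangent field $X_i$ that is smooth on all of $\partial\B$. This proves the bounds for $\nabla K_\xi$ and $\nabla^2H$. Also $\partial_i|\xi|=\nu_i(x(\xi))$. Therefore $\partial_i$ takes a function
\[
|\xi|^{-p}K_\xi^{-q}f(x(\xi)),\qquad f\in C^\infty(\partial\B),
\]
to one of the same form with $(p+1,q+2)$ in place of $(p,q)$. Induction gives \eqref{upper}.

In particular $|\nabla(K_\xi^2)|\lesssim|\xi|^{-1}$. Thus along the segment from $\xi$ to $\eta$ the squared curvature changes by $O(c_1\delta^2)$, as long as it stays positive. If $c_1$ is small, the curvature therefore never falls to $\delta/2$. Integrating the bound for $\nabla^2H$ along the segment gives the second part of \eqref{stable}.
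\end{proof}

\section{Nonvanishing Fifth Derivatives}\label{fifth}

\begin{lemma}\label{direction}
If $K_\xi>0$, there is a nonzero $v\in\{0,1,\dots,5\}^d$ such that
\[
|\partial_v^5H(\xi)|\gtrsim|\xi|^{-4}.
\]
\end{lemma}

\begin{proof}
Since $d\nu$ is bounded, \eqref{weingarten} shows that $|\nabla^2H(\xi)|\gtrsim|\xi|^{-1}$. Differentiate the identity $\nabla^2H(s\xi)=s^{-1}\nabla^2H(\xi)$ three times at $s=1$. This gives
\[
|\xi|^3|\nabla^5H(\xi)|\geqslant6|\nabla^2H(\xi)|\gtrsim|\xi|^{-1}.
\]
A polynomial of degree at most $5$ that vanishes on $\{0,\dots,5\}^d$ is zero. So the maximum modulus on this grid is a norm on the finite-dimensional space of quintic forms, and $\max_v|\partial_v^5H(\xi)|\asymp|\nabla^5H(\xi)|$ with constants depending only on $d$.
\end{proof}

The norms $|\nabla^jH|$ are invariant under rotations. Hence Lemmas \ref{geom} and \ref{direction} hold for every $\B_\theta$ with constants independent of $\theta$.

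\section{The Fourier Transform of the Indicator Function}\label{fourier}

For $r>0$, $\xi\in S^{d-1}$ and a real function $g$ on $\partial\B$, put
\[
I(g)=I(g;r,\xi)=\int_{\partial\B}g(y)\langle\xi,\nu(y)\rangle e(r\langle\xi,y\rangle)\,dS(y).
\]
The divergence theorem gives
\begin{equation}\label{green}
\widehat\chi_\B(r\xi)=\frac{i}{2\pi r}I(1).
\end{equation}

We call $g$ \emph{smooth at scale $s$} if its derivatives of each order $j\geqslant0$, in a fixed finite atlas, are $O(s^{-j})$. If it is also supported within distance $s$ of $x\in\partial\B$, we call it an \emph{$s$-bump at $x$}. By a partition of unity, a function that is smooth at scale $s$ is a sum of $O(s^{-n})$ $s$-bumps at points of its support.

\begin{lemma}\label{cap}
Let $R$ be large, $R\leqslant r\leqslant8R$ and $0<s\leqslant R^{-1/3}$. Let $g$ be an $s$-bump at $x$. Denote by $\kappa_1,\dots,\kappa_n$ the principal curvatures at $x$, and by $\tau_1,\dots,\tau_n$ corresponding orthonormal principal directions. Write $\xi=\sum_{j=1}^n\xi_j\tau_j+\xi_d\nu(x)$ and $\Lambda_j=1+Rs^2\kappa_j|\xi_d|$. Then, for every $L>0$,
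\begin{equation}\label{capbound}
|I(g)|\lesssim s^n\prod_{j=1}^n\Lambda_j^{-1/2}\Big(1+\frac{Rs|\xi_j|}{\Lambda_j}\Big)^{-L}.
\end{equation}
If $\xi=\nu(x)$ and $K(x)>0$, then
\begin{equation}\label{capasym}
I(g)=e^{\pi in/4}r^{-n/2}K(x)^{-1/2}e(rH(\xi))\Big(g(x)+O\Big(\frac1{Rs^2K(x)}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize the support of $g$ by $y=x+s\sum u_j\tau_j-h(su)\nu(x)$, $|u|\leqslant1$. Here $h(w)=\frac12\sum\kappa_jw_j^2+h_3(w)$ with $h_3(w)=O(|w|^3)$, and the derivatives of $h$ are bounded uniformly in $x$. The function $u\mapsto rh_3(su)$ and all its derivatives are $O(rs^3)=O(1)$, so we may absorb $e(-r\xi_dh_3(su))$ into the amplitude. With $\lambda_j=rs^2\kappa_j\xi_d$ we get
\[
I(g)=s^ne(r\langle\xi,x\rangle)\int_{\R^n}A(u)\prod_{j=1}^n\exp(\pi i\lambda_ju_j^2-2\pi irs\xi_ju_j)\,du,
\]
where $A$ is supported in the unit ball, its derivatives of each order are $O(1)$, and $A(0)=g(x)\xi_d$.

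Let $\beta$ be the Fourier transform of $e^{\pi|u|^2}A(u)$. It decreases rapidly, uniformly in all parameters, and
\[
A(u)=e^{-\pi|u|^2}\int\beta(z)e^{2\pi i\langle z,u\rangle}\,dz.
\]
Inserting this and evaluating the Gaussian integrals in $u$, we find
\begin{equation}\label{gauss}
I(g)=s^ne(r\langle\xi,x\rangle)\int\beta(z)\prod_{j=1}^n(1-i\lambda_j)^{-1/2}\exp\Big(-\pi\frac{(rs\xi_j-z_j)^2}{1-i\lambda_j}\Big)\,dz.
\end{equation}
Since $1+\lambda_j^2\asymp\Lambda_j^2$, the modulus of the $j$th factor is
\[
(1+\lambda_j^2)^{-1/4}\exp\Big(-\pi\frac{(rs\xi_j-z_j)^2}{1+\lambda_j^2}\Big)
\lesssim\Lambda_j^{-1/2}(1+|z_j|)^L\Big(1+\frac{Rs|\xi_j|}{\Lambda_j}\Big)^{-L}.
\]
This proves \eqref{capbound}.

If $\xi=\nu(x)$, then $\xi_1=\dots=\xi_n=0$. Also $\lambda_j\gtrsim Rs^2K(x)$, because the principal curvatures are bounded. The $j$th factor in \eqref{gauss} is now $e^{\pi i/4}\lambda_j^{-1/2}$ times a number of modulus at most $1$ which equals $1+O((1+z_j^2)/\lambda_j)$. As $\int\beta=A(0)=g(x)$, we obtain \eqref{capasym}.
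\end{proof}

Fix a smooth $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Given $\delta>0$, set
\[
a(\xi)=\psi(K_\xi/\delta)K_\xi^{-1/2},
\]
with $a(\xi)=0$ if $K_\xi=0$. Let $c=e^{\pi i(d+1)/4}/(2\pi)$, and define $E(\xi)$ for $\xi\neq0$ by
\begin{equation}\label{expansion}
|\xi|^{(d+1)/2}\widehat\chi_\B(\xi)=c\,a(\xi)e(H(\xi))+\overline{c\,a(-\xi)e(H(-\xi))}+E(\xi).
\end{equation}

\begin{proposition}\label{error}
If $\delta$ is small enough in terms of $\B$ and $R\geqslant\delta^{-9}$, then
\[
\int_{S^{d-1}}\sup_{R\leqslant r\leqslant8R}|E(r\xi)|\,d\xi\lesssim\delta^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $\ell=R^{-1/3}\leqslant\delta^3$ and $G=\psi(K/\delta)$. The function $G$ is smooth at scale $\delta$, hence at scale $\ell$. We write $I(1)=I(1-G)+I(G)$ in \eqref{green}.

{\bf Step 1: the flat part.} Split $1-G$ into $O(\ell^{-n})$ $\ell$-bumps $g$ at points $x$ with $K(x)\leqslant2\delta$. Apply \eqref{capbound} to one of them, noting that $R\ell^2=\ell^{-1}$ and $R\ell=\ell^{-2}$.

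Where $|\xi_d|<1/2$, some $|\xi_j|$ with $j\leqslant n$ is $\gtrsim1$, while $\Lambda_j\lesssim\ell^{-1}$. So $I(g)=O(\ell^L)$ there. Where $|\xi_d|\geqslant1/2$, we have $\Lambda_j\asymp1+\kappa_j/\ell$, and the measure on the sphere is comparable to $d\xi_1\cdots d\xi_n$. Taking $L$ large and integrating in each $\xi_j$, we get
\[
\int_{S^{d-1}}\sup_r|I(g)|\,d\xi\lesssim\ell^n\prod_{j=1}^n\ell^2(1+\kappa_j/\ell)^{1/2}
=\ell^nR^{-n/2}\prod_{j=1}^n(\ell+\kappa_j)^{1/2}.
\]
Now $\prod(\ell+\kappa_j)=K(x)+O(\ell)\lesssim\delta$. Summing over the bumps gives
\begin{equation}\label{flat}
\int_{S^{d-1}}\sup_r|I(1-G)|\,d\xi\lesssim R^{-n/2}\delta^{1/2}.
\end{equation}

{\bf Step 2: the stationary points.} Fix $\xi\in S^{d-1}$ and choose $x_\pm\in\partial\B$ with $\nu(x_\pm)=\pm\xi$. Then $|x_+-x_-|\gtrsim1$. Let $\chi_0$ be a fixed real smooth function supported in the unit ball of $\R^d$, with $\chi_0(y)=1$ for $|y|\leqslant1/2$. Write
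\[
G=g_++g_-+g_0,\qquad g_\pm(y)=G(y)\chi_0((y-x_\pm)/\ell).
\]
If $K_\xi<\delta/2$, then $g_+=0$ and $a(\xi)=0$, because $K$ is Lipschitz and $\ell\leqslant\delta^3$. Otherwise we use \eqref{capasym}. In both cases
\begin{equation}\label{stationary}
\frac{i}{2\pi}r^{n/2}I(g_+)=c\,a(\xi)e(rH(\xi))+O(\ell\delta^{-3/2}),
\end{equation}
and $\ell\delta^{-3/2}\leqslant\delta^{1/2}$. Since $iI(g_-;r,\xi)=\overline{iI(g_-;r,-\xi)}$, the function $g_-$ gives the second term of \eqref{expansion} with the same error.

{\bf Step 3: the remainder.} Let $x$ be in the support of $g_0$. Then $K(x)\geqslant\delta$ and $|x-x_\pm|\geqslant\ell/2$. For each sign, either $|\nu(x)\mp\xi|>c_1\delta^2$, or \eqref{stable} applies at $\nu(x)$ and gives $\ell\lesssim\delta^{-1}|\nu(x)\mp\xi|$. Thus both $|\nu(x)-\xi|$ and $|\nu(x)+\xi|$ are $\gtrsim\delta\ell$. So the component of $\xi$ tangent to $\partial\B$ at $x$ has length $\gtrsim\delta\ell$.

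Split $g_0$ into $O(s^{-n})$ $s$-bumps at such points, with $s=R^{-1/2}\leqslant\ell$. In \eqref{capbound} we now have $\Lambda_j\asymp1$ and
\[
\max_{j\leqslant n}Rs|\xi_j|\gtrsim R^{1/6}\delta\geqslant R^{1/18}.
\]
Hence $|I(g_0)|\lesssim R^{-L/18}\leqslant R^{-n/2}\delta^{1/2}$ for large $L$. Together with \eqref{green}, \eqref{flat} and \eqref{stationary}, this proves the proposition.
\end{proof}

\section{The Lattice Point Estimate in $\R^d$ ($d\geqslant2$)}\label{proof}

Fix a smooth radial $\rho\geqslant0$ with integral $1$, supported in a ball about the origin that lies in $\B$. Then $\widehat\rho$ is real, even and rapidly decreasing. Theorem \ref{max} reduces to the following bound.

\begin{lemma}\label{key}
Let $T$ be large, $\delta=T^{-1/111}$ and $T^{-1}\leqslant\varepsilon\leqslant T^{-1/3}$. Then
\[
\int_{SO(d)}\sup_{T/2\leqslant t\leqslant4T}t^{(d+1)/2}\Big|\sum_{k\in\Z^d_*}\widehat\chi_{\B_\theta}(tk)\widehat\rho(\varepsilon k)\Big|\,d\theta\lesssim\delta^{1/2}\varepsilon^{-n/2}.
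\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{max}]
We may assume that $T$ is large. Put $\rho_\varepsilon(y)=\varepsilon^{-d}\rho(y/\varepsilon)$. By convexity,
\[
\chi_{(t-\varepsilon)\B_\theta}*\rho_\varepsilon\leqslant\chi_{t\B_\theta}\leqslant\chi_{(t+\varepsilon)\B_\theta}*\rho_\varepsilon.
\]
Sum over $\Z^d$ and apply Poisson summation to the outer terms. They become
\[
(t\pm\varepsilon)^d\Big(|\B|+\sum_{k\in\Z^d_*}\widehat\chi_{\B_\theta}((t\pm\varepsilon)k)\widehat\rho(\varepsilon k)\Big).
\]
By Lemma \ref{key}, the left side of \eqref{dyadic} is therefore
\[
\lesssim T^n\varepsilon+T^{n/2}\delta^{1/2}\varepsilon^{-n/2}.
\]
Take $\varepsilon=(\delta T^{-n})^{1/(d+1)}$, which lies in $[T^{-1},T^{-1/3}]$. Both terms then equal $T^{d-2+2/(d+1)-\gamma_d}$, which proves \eqref{dyadic}. To get \eqref{global}, take $T=2^j$ and use $\sum_{j\geqslant1}j^{-b}<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
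Insert \eqref{expansion} into $\widehat\chi_{\B_\theta}(tk)=\widehat\chi_\B(t\theta^{-1}k)$, and replace $k$ by $-k$ in the second term. This gives
\[
t^{(d+1)/2}\sum_{k\in\Z^d_*}\widehat\chi_{\B_\theta}(tk)\widehat\rho(\varepsilon k)=2\operatorname{Re}(c\cdot\mathrm{Sum\ I})+\mathrm{Sum\ II},
\]
where
\begin{align*}
\mathrm{Sum\ I}&=\sum_{k\in\Z^d_*}|k|^{-(d+1)/2}\widehat\rho(\varepsilon k)\,a(\theta^{-1}k)\,e(tH(\theta^{-1}k)),\\
\mathrm{Sum\ II}&=\sum_{k\in\Z^d_*}|k|^{-(d+1)/2}\widehat\rho(\varepsilon k)\,E(t\theta^{-1}k).
\end{align*}
So it suffices to prove the two claims below.
\end{proof}

\begin{claim}\label{II}
$\displaystyle\int_{SO(d)}\sup_{T/2\leqslant t\leqslant4T}|\mathrm{Sum\ II}|\,d\theta\lesssim\delta^{1/2}\varepsilon^{-n/2}$.
\end{claim}

\begin{claim}\label{I}
$|\mathrm{Sum\ I}|\lesssim\delta^{1/2}\varepsilon^{-n/2}$ for every $\theta$ and every $t\in[T/2,4T]$.
\end{claim}

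\begin{proof}[Proof of Claim \ref{II}]
For each $k$ the vector $\theta^{-1}k/|k|$ is uniformly distributed on $S^{d-1}$. Proposition \ref{error}, with $R=T|k|/2\geqslant\delta^{-9}$, bounds the integral by a constant times
\[
\delta^{1/2}\sum_{k\in\Z^d_*}|k|^{-(d+1)/2}|\widehat\rho(\varepsilon k)|\lesssim\delta^{1/2}\varepsilon^{-n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{I}]
The domain enters only through Lemmas \ref{geom} and \ref{direction}, which are uniform in $\theta$. So we may take $\theta$ to be the identity. Then
\[
\mathrm{Sum\ I}=\sum_{k\in\Z^d_*}W(k)e(tH(k)),\qquad W(\xi)=|\xi|^{-(d+1)/2}\widehat\rho(\varepsilon\xi)a(\xi).
\]

Let $J=\lceil C_0\delta^{-9}\rceil$, where $C_0$ is a large constant. We have $0\leqslant a\leqslant\delta^{-1/2}$, and $J\varepsilon\lesssim\delta^2$ since $\varepsilon\leqslant\delta^{37}$. So the terms with $k\in[-J,J)^d$ contribute
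\[
\lesssim\delta^{-1/2}J^{n/2}\lesssim\delta^{1/2}\varepsilon^{-n/2}.
\]
The rest of $\R^d$ is the union of the shells
\[
[-2M,2M)^d\setminus[-M,M)^d,\qquad M=JN,\quad N=1,2,4,\dots.
\]
Tile each shell by $O(J^d)$ half-open cubes $Q$ of side $N$.

We need only consider cubes $Q$ containing a point $\xi_0$ with $K_{\xi_0}\geqslant\delta$, since $W$ vanishes on the others. As $N\leqslant C_0^{-1}\delta^9M$, \eqref{stable} gives $K_\xi\geqslant\delta/2$ throughout $Q$. By \eqref{upper} we have $|\nabla a|\lesssim\delta^{-5/2}M^{-1}$ there, and so
\begin{equation}\label{weight}
|W|+N|\nabla W|\lesssim\delta^{-1/2}M^{-(d+1)/2}(1+\varepsilon M)^{-d}\quad\text{on }Q.
\end{equation}
Let $v$ be the vector given by Lemma \ref{direction} at $\xi_0$, and put $\mu=|\partial_v^5H(\xi_0)|$. By that lemma and \eqref{upper},
\[
M^{-4}\lesssim\mu\lesssim\delta^{-7}M^{-4}.
\]
By \eqref{upper} with $j=6$, the function $\partial_v^5H$ varies on $Q$ by $O(N\delta^{-9}M^{-5})=O(C_0^{-1}M^{-4})$. If $C_0$ is large enough, it follows that
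\[
\mu/2\leqslant|\partial_v^5H|\leqslant3\mu/2\quad\text{on }Q.
\]

Divide $Q\cap\Z^d$ into maximal progressions $k,k+v,k+2v,\dots$. Each has at most $N$ terms and starts within $O(1)$ of $\partial Q$, so there are $O(N^{d-1})$ of them. Apply Lemma \ref{vdc} to $f(u)=tH(k+uv)$ with $\lambda=t\mu/2$. Every partial sum of $e(tH)$ along such a progression is
\[
\lesssim N(T\delta^{-7}M^{-4})^{1/30}+N^{7/8}(TM^{-4})^{-1/30}\lesssim N\Delta(M),
\]
where, because $N\asymp\delta^9M$, we may take
\[
\Delta(M)=\delta^{-7/30}T^{1/30}M^{-2/15}+\delta^{-9/8}T^{-1/30}M^{1/120}.
\]
Now sum by parts using \eqref{weight}, and add over the $O(J^dN^{d-1})$ progressions in the shell. The shell contributes
\[
\lesssim\delta^{-1/2}M^{n/2}(1+\varepsilon M)^{-d}\Delta(M).
\]
The exponents $n/2-2/15$ and $n/2+1/120$ lie strictly between $0$ and $d$. So the sum over all shells is $\lesssim\delta^{-1/2}\varepsilon^{-n/2}\Delta(1/\varepsilon)$. Finally, $T^{1/3}\leqslant1/\varepsilon\leqslant T$ and $T=\delta^{-111}$ give
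\[
\Delta(1/\varepsilon)\leqslant\delta^{-7/30}T^{-1/90}+\delta^{-9/8}T^{-1/40}=\delta+\delta^{33/20}\leqslant2\delta.\qedhere
\]
\end{proof}

\appendix

\section{Van der Corput's Estimate}

\begin{lemma}\label{vdc}
Let $N\geqslant1$ and $\lambda>0$. Suppose that $f$ is real and $C^5$ on an interval $[p,q]$ of length at most $N$, and that $\lambda\leqslant|f^{(5)}|\leqslant3\lambda$ there. Then, with an absolute constant,
\[
\Big|\sum_{p\leqslant m\leqslant q}e(f(m))\Big|\lesssim N\lambda^{1/30}+N^{7/8}\lambda^{-1/30}.
\]
\end{lemma}

This is the case $k=5$ of Van der Corput's $k$th derivative test \cite[Theorem 5.13]{Ti}. That theorem is stated for sums over $p<m\leqslant q$ with $q-p\geqslant1$. An endpoint or a shorter interval contributes at most $1$, which the right side exceeds.

\section{Comparison of Exponents}\label{comparison}

We check that $\gamma_d>\zeta_d+\sigma(d,\omega)$ for the numbers defined in \cite[\S1]{G}. Here $\omega\geqslant3$, which is the standing assumption of \cite[\S2]{G}; type $2$ is the case of nonvanishing curvature. The number $\sigma(d,\omega)$ is positive and decreases in $\omega$, so it suffices to take $\omega=3$. For small $d$, substitution gives
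\[
\begin{array}{c|ccc}
d&2&3&4\\ \hline
\zeta_d+\sigma(d,3)&1/1011&1/1980&8/19855\\
\gamma_d&1/333&1/444&1/555
\end{array}
\]
For $d\geqslant5$ the definitions can be written as
\[
\zeta_d=\frac{d(d-1)(d-3)}{(d+1)p},\qquad
\sigma(d,\omega)=\frac{2d\,p_1}{p\,\big((\omega-2)p+2d^2+2d+4\big)},
\]
where
\begin{align*}
p&=2d^5+47d^4+76d^3-85d^2-82d+30,\\
p_1&=2d^5+39d^4-105d^3-205d^2+377d-96.
\end{align*}
We have $0<p_1\leqslant p$ and $p\geqslant47d^4$. Hence $\sigma(d,3)\leqslant2d/p$, and
\[
(d+1)\big(\zeta_d+\sigma(d,3)\big)\leqslant\frac{d(d^2-2d+5)}{p}\leqslant\frac1{47d}<\frac1{111}.
\]

\end{document}
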